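\documentclass[10pt,conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{oss}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\hS}{\widehat S}
\newcommand{\Rin}{\mathcal R_{\mathrm{in}}}
\newcommand{\Rout}{\mathcal R_{\mathrm{out}}}
\newcommand{\Rbar}{\overline{\mathcal R}}
\newcommand{\Hk}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{Beyond Hybrid Coding for Strong Coordination\\ over Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strictly improve both the inner and the outer bound of Cervia, Luzzi, Le Treust and Bloch for the strong coordination of a source, a channel input, a channel output and an action. The new inner bound codes over pairs of channel uses. It contains target distributions that hybrid coding cannot reach with any amount of common randomness. Hence the previous inner bound is not optimal, and neither is the Cuff--Schieler inner bound for empirical coordination. For one fixed source and channel, we show that no finite-letter extension of hybrid coding is optimal either. The new outer bound determines the coordination region in new cases, in particular whenever the action is a function of the source and the channel input.
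\end{abstract}

\section{Introduction}
When autonomous devices share a wireless medium, a transmitted signal has two roles. It tells the receiver how to act, and it is itself an action, which consumes power, causes interference and can be observed. A designer may therefore prescribe the joint behavior of signals and actions, and ask which prescriptions can be met.

Cuff, Permuter and Cover \cite{cpc} gave two ways to make this question precise. In \emph{empirical coordination}, the joint type of the sequences must be close to a target distribution. In \emph{strong coordination}, their whole law must be close in total variation to that of independent samples from the target. Strong coordination of two nodes over a noiseless link is well understood \cite{cuff13}, and noisy links whose signals are left unconstrained are treated in \cite{haddadpour}.

For signals and actions together, Cuff and Schieler \cite{cs} obtained an inner bound for empirical coordination from hybrid coding \cite{minero}. Cervia, Luzzi, Le Treust and Bloch \cite{cllb17} proved its counterpart for strong coordination, together with an outer bound, and left open whether their scheme is optimal. The journal version \cite{cllb20} has the same two bounds for this model. It proves optimality for a perfect channel, for a lossless decoder, and for targets in which source and channel variables are independent. Le Treust \cite{letreust} had settled the same three cases for empirical coordination. To our knowledge, no better general bounds have been found since.

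In this paper, we show that hybrid coding is not optimal. A hybrid decoder recovers a codeword, and then computes each action from that codeword and the channel output \emph{at the same time index}. It can be strictly better to pair two time indices and let the action at each one depend on the noisy output at the other. This gives a larger inner bound. We also derive a smaller outer bound, which recovers the three known cases for this model and settles further ones. We do not determine the region for every target. Comparing a single-letter bound with its multi-letter extensions is an established test of optimality, used for the Han--Kobayashi region in \cite{nair} and for Marton's region in \cite{huang}. Our counterexample is algebraic and needs no numerical computation.

Section~\ref{sec:prel} collects notation and standard tools, and Section~\ref{sec:model} gives the model and the results. The inner and outer bounds are proved in Sections~\ref{sec:inner} and~\ref{sec:outer}. Section~\ref{sec:strict} shows that the improvements are strict, and Section~\ref{sec:exact} treats the cases in which the bounds meet.

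\section{Preliminaries}\label{sec:prel}
All alphabets are finite and logarithms are in base $2$. We write $X^t=(X_1,\dots,X_t)$, $X_t^n=(X_t,\dots,X_n)$ and $X_{\sim t}=(X_i)_{i\ne t}$. The $L^1$ distance between distributions is $\mathbb V(\cdot,\cdot)$.

A \emph{letter} is a quadruple $Z=(S,X,Y,\hS)$, with alphabet $\mathcal Z$. A random variable $U$ is \emph{admissible} for a block of letters $Z^k$ if
\begin{equation}\label{eq:adm}
P_{UZ^k}=P_{US^kX^k}\,P_{Y^k|X^k}\,P_{\hS^k|UY^k},
\end{equation}
that is, if $(U,S^k)-X^k-Y^k$ and $(S^k,X^k)-(U,Y^k)-\hS^k$ are Markov chains. Juxtaposing independent blocks, each with its own admissible variable, preserves admissibility. We use the identities
\begin{equation}\label{eq:id}
I(U;Y)-I(U;S)=I(U;Y|S)-I(U;S|Y)=I(US;Y)-I(S;UY)
\end{equation}
and three standard results.

\begin{lem}[Support lemma {\cite[Appendix C]{egk}}]\label{lem:supp}
Let $h_1,\dots,h_d$ be continuous real functions on a compact connected set $\mathcal P$ of distributions. For every mixture of elements of $\mathcal P$, some mixture of at most $d$ elements of $\mathcal P$ gives each $h_i$ the same average.
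\end{lem}

\begin{lem}[Functional representation {\cite[Appendix B]{egk}}]\label{lem:frl}
For every pair $(V,X)$ there is a finite random variable $\Omega$, independent of $V$, such that $X$ is a function of $(V,\Omega)$.
\end{lem}

\begin{lem}[{\cite[Lemma 2.7]{ck}}]\label{lem:cont}
If two distributions on $\mathcal A$ are at $L^1$ distance $\varepsilon\le1/2$, their entropies differ by at most $\varepsilon\log(|\mathcal A|/\varepsilon)$.
\end{lem}

\section{System model and main results}\label{sec:model}
We are given an i.i.d.\ source $\bar P_S$ and a discrete memoryless channel $\bar P_{Y|X}$ of positive capacity. Two nodes share a variable $C$, uniform on $[1,2^{nR_0}]$ and independent of $S^n$. The encoder produces the channel input $X^n$ from $(S^n,C)$, and the decoder produces the action $\hS^n$ from $(Y^n,C)$. Both may use private randomness, as the scheme of \cite{cllb17} does. A \emph{target} is a distribution $\bar P=\bar P_S\bar P_{X|S}\bar P_{Y|X}\bar P_{\hS|SXY}$ on $\mathcal Z$. Note that $(S,X)$ is admissible for $Z\sim\bar P$.

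\begin{defi}
The region $\mathcal R$ consists of the pairs $(\bar P,R_0)$ for which there are codes of every length $n$, with common randomness rate $R_0$, such that $\mathbb V(P_{Z^n},\bar P^{\otimes n})\to0$. Its closure is $\Rbar$.
\end{defi}

The strong coordination region is defined as $\mathcal R$ in \cite{cllb17} and as $\Rbar$ in \cite{cllb20}. Our bounds apply to both.

\begin{defi}
The \emph{$k$-letter hybrid region} $\Hk_k$ consists of the pairs $(\bar P,R_0)$ for which some $U$, admissible for $Z^k\sim\bar P^{\otimes k}$, satisfies
\begin{equation*}
I(U;S^k)\le I(U;Y^k),\qquad kR_0\ge I(U;Z^k|Y^k).
\end{equation*}
The region $\Hk_k^\circ$ is defined in the same way with both inequalities strict.
\end{defi}

The bounds to be improved are the following.

\begin{prop}[{\cite[Theorem 1]{cllb17}}]\label{prop:old}
Let $\mathcal R_1:=\Hk_1^\circ$. Let $\mathcal R_2$ be the set of pairs $(\bar P,R_0)$ for which some $U$, admissible for $Z\sim\bar P$, satisfies $I(U;S)\le I(X;Y)$ and $R_0\ge I(U;Z|Y)$. Then $\mathcal R_1\subseteq\mathcal R\subseteq\mathcal R_2$.
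\end{prop}

The restriction $|\mathcal U|\le|\mathcal Z|+1$ imposed in \cite{cllb17} does not change these regions, and the closure of $\mathcal R_1$ is $\Hk_1$. Both facts are checked in the Appendix.

\begin{teo}\label{teo:main}
For every source and channel,
\begin{equation*}
\mathcal R_1\subseteq\Rin\subseteq\mathcal R\subseteq\Rbar\subseteq\Rout\subseteq\mathcal R_2,
\end{equation*}
where $\Rin$ and $\Rout$ are defined as follows.

\emph{Inner bound.} A pair $(\bar P,R_0)$ is in $\Rin$ if there are two letters $Z^2=(Z_1,Z_2)$ and variables $\Lambda,U$ with
\begin{gather}
P_{\Lambda UZ^2}=P_{\Lambda US^2X^2}\,\bar P_{Y|X}^{\otimes2}\,P_{\hS^2|\Lambda UY^2},\label{eq:i1}\\
Z_1-\Lambda-Z_2,\qquad \tfrac12(P_{Z_1}+P_{Z_2})=\bar P,\label{eq:i2}
\end{gather}
such that, with $Z\sim\bar P$,
\begin{gather}
H(S)-\tfrac12H(S^2|\Lambda U)<H(Y)-\tfrac12H(Y^2|\Lambda U),\label{eq:i3}\\
R_0>H(Z|Y)-\tfrac12H(Z^2|Y^2\Lambda U).\label{eq:i4}
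\end{gather}

\emph{Outer bound.} A pair $(\bar P,R_0)$ is in $\Rout$ if there are $Z\sim\bar P$ and variables $U,W$ with $P_{UWZ}=P_{UWSX}\bar P_{Y|X}P_{\hS|UY}$ such that
\begin{gather}
I(U;S|Y)\le I(UW;Y|S),\label{eq:o1}\\
R_0\ge I(U;Z|Y)+I(W;X|USY),\label{eq:o2}
\end{gather}
and such that for every function $K$ of $(S,X)$ there is a variable $D$, with $(D,S)-X-Y$, that satisfies
\begin{gather}
I(DK;S)\le I(DK;Y)+H(K|UY),\label{eq:o3}\\
R_0\ge I(DK;SX|Y)+I(U;\hS|SXY)-H(K|UY).\label{eq:o4}
\end{gather}
In both regions the auxiliary alphabets can be bounded in terms of $|\mathcal Z|$.
\end{teo}

\begin{teo}\label{teo:strict}
Both improvements are strict. More precisely:
\begin{enumerate}
\item[(a)] For every $k\ge1$ there are a source, a channel and a pair $(\bar P,R_0)\in\Rin$ such that $(\bar P,R_0')\notin\Hk_j$ for all $j\le k$ and all $R_0'$.
\item[(b)] There are a fixed source and a fixed channel for which $\mathcal R\not\subseteq\Hk_k$ for every $k$, and $\Rbar\not\subseteq\bigcup_k\Hk_k$.
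\item[(c)] For a uniform binary source and a binary symmetric channel with crossover probability in $(0,1/2)$, we have $\Rout\ne\mathcal R_2$.
\end{enumerate}
\end{teo}

\begin{teo}\label{teo:exact}
Suppose that one of the following holds under $\bar P$:
\begin{enumerate}
\item[(a)] $\hS$ is a function of $(S,X)$;
\item[(b)] $\hS$ is a function of $(S,X,Y)$, and $\bar P_{Y|X}$ has no zero entry;
\item[(c)] $S$ is a function of $(Y,\hS)$;
\item[(d)] $Y$ is a function of $X$;
\item[(e)] $(S,\hS)$ is independent of $(X,Y)$.
\end{enumerate}
Then $(\bar P,R_0)\in\Rbar$ if and only if $(\bar P,R_0)\in\Hk_1$.
\end{teo}

\begin{oss}
Theorem~\ref{teo:strict}(a) with $k=1$ answers the question of \cite{cllb17,cllb20}. It also applies to empirical coordination. The inner bound of \cite[Theorem 1]{cs} is exactly the set of targets that occur in $\Hk_1$. Every target that occurs in $\mathcal R$ is achievable in the sense of \cite{cs}: apply the law of large numbers, and fix a good realization of the common and private randomness. So that inner bound is not tight either.
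\end{oss}

\begin{oss}
Case (e) of Theorem~\ref{teo:exact} is known from \cite{cllb20}, and cases (c) and (d) slightly extend the lossless decoder and the perfect channel treated there. The main new cases are (a) and (b).
\end{oss}

\begin{oss}
The general converse in \cite{letreust} asks for an admissible pair $(W_1,W_2)$ with $I(W_2;S|W_1)\le I(W_1;Y|W_2)$. This holds with $W_1=(S,X)$ and $W_2$ constant, so it removes no point from $\mathcal R_2$.
\end{oss}

\section{Proof of Theorem \ref{teo:main}: inner bound}\label{sec:inner}
To see that $\mathcal R_1\subseteq\Rin$, take $\Lambda$ constant and use two independent copies of $(U,Z)$. For the inclusion $\Rin\subseteq\mathcal R$, we need a block version of Proposition~\ref{prop:old}, proved in the Appendix.

\begin{lem}\label{lem:block}
For every $k$, $\Hk_k^\circ\subseteq\mathcal R$.
\end{lem}

We fix a distribution satisfying \eqref{eq:i1}--\eqref{eq:i4} and show that $(\bar P,R_0)\in\Hk_k^\circ$ for large $k$.

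\subsection{Random pairing scheme}
Give the indices $t=1,\dots,k$ independent labels, the label $(\lambda,j)$ having probability $P_\Lambda(\lambda)/2$ for $j\in\{1,2\}$. For each $\lambda$, pair the $i$-th index labeled $(\lambda,1)$ with the $i$-th index labeled $(\lambda,2)$, for as long as both exist. Given the labels, make the following draws independently.
\begin{itemize}
\item For a pair $(t,t')$ with labels $(\lambda,1)$ and $(\lambda,2)$, draw $(U_t,Z_t,Z_{t'})$ from $P_{UZ_1Z_2|\Lambda=\lambda}$.
\item For an unpaired index $t$ with label $(\lambda,j)$, draw $Z_t$ from $P_{Z_j|\Lambda=\lambda}$ and set $U_t=(S_t,X_t)$.
\end{itemize}
Let $\widetilde U$ consist of all the labels and all the variables $U_t$.

By the Markov chain in \eqref{eq:i2}, the $k$ letters are independent given the labels, and a letter labeled $(\lambda,j)$ has law $P_{Z_j|\Lambda=\lambda}$ whether or not it is paired. Averaging over the labels and using the second part of \eqref{eq:i2}, we get $Z^k\sim\bar P^{\otimes k}$ exactly.

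By \eqref{eq:i1}, each of the draws factorizes as in \eqref{eq:adm}, with channel $\bar P_{Y|X}^{\otimes2}$ or $\bar P_{Y|X}$. Multiplying these factorizations shows that $\widetilde U$ is admissible for $Z^k$.

\subsection{Rate constraints}
Let $n_\lambda$ be the number of pairs formed for the value $\lambda$. It is the minimum of two binomial counts, so $\E[n_\lambda]/k\to P_\Lambda(\lambda)/2$ by the law of large numbers. In particular, the expected number of unpaired indices is $o(k)$. If $G$ stands for any one of $S$, $Y$ and $Z$, independence of the draws gives
\begin{equation*}
H(G^k|\widetilde U)=\sum_\lambda\E[n_\lambda]\,H(G^2|U,\Lambda=\lambda)+o(k)=\frac k2H(G^2|\Lambda U)+o(k).
\end{equation*}
Therefore $I(\widetilde U;S^k)/k$ and $I(\widetilde U;Y^k)/k$ converge to the left and right sides of \eqref{eq:i3}, and $I(\widetilde U;Z^k|Y^k)/k$ converges to the right side of \eqref{eq:i4}. Both inequalities are strict, so $(\bar P,R_0)\in\Hk_k^\circ$ for large $k$. \hfill$\square$

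\section{Proof of Theorem \ref{teo:main}: outer bound}\label{sec:outer}
Take a sequence of codes achieving $(\bar P,R_0)\in\mathcal R$. For a function $K=\kappa(S,X)$, put $K_t=\kappa(S_t,X_t)$. Define
\begin{equation*}
U_t=(C,Y_{\sim t}),\qquad W_t=(S_{\sim t},X^{t-1}),\qquad D_t=(C,K^n,Y^{t-1},S_{t+1}^n).
\end{equation*}
The choice of $U_t$ is that of \cite{cllb17}. The variable $D_t$ is the Gel'fand--Pinsker auxiliary \cite{gp} with $(C,K^n)$ in place of the message. Conditioning on a sequence that the decoder must recover is also used in \cite{sumszyk,letreust}.

Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. In this section $Z=Z_T$, $K=K_T$, $U=(U_T,T)$, $W=W_T$ and $D=(D_T,T)$. Given $(C,S^n,X^n,Y_{\sim t})$, the output $Y_t$ has law $\bar P_{Y|X}(\cdot|X_t)$. Given $(C,Y^n)$, the action is independent of $(S^n,X^n)$. These two facts give the required factorization of $P_{UWZ}$ and the chain $(D,S)-X-Y$. Moreover $P_Z\to\bar P$, and $K$ is a function of $D$. We use repeatedly that
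\begin{equation}\label{eq:basic}
H(S^n|C)=nH(S),\qquad H(Y^n|C)\le nH(Y),\qquad H(G^n|Y^nC)\le nH(G|UY),
\end{equation}
where $G$ is any one of $S$, $\hS$ and $K$.

\subsection{Information constraints}
By \eqref{eq:basic} and the chain rule,
\begin{equation*}
nI(S;UY)\le I(S^n;Y^n|C)\le nH(Y)-\sum_{t=1}^nH(Y_t|Y^{t-1}S^nC)\le nI(SUW;Y).
\end{equation*}
The last step holds because $(S_t,U_t,W_t)$ determines $(Y^{t-1},S^n,C)$. Subtracting $nI(S;Y)$ gives \eqref{eq:o1}.

Next, the following sum telescopes:
\begin{align*}
\sum_{t=1}^n\big[H(Y_t|D_t)-H(S_t|D_t)\big]
&=\sum_{t=1}^n\big[H(Y^tS_{t+1}^n|CK^n)-H(Y^{t-1}S_t^n|CK^n)\big]\\
&=H(Y^n|CK^n)-H(S^n|CK^n).
\end{align*}
Together with \eqref{eq:basic}, this yields
\begin{align*}
n\big[I(D;Y)-I(D;S)\big]&\ge I(K^n;Y^n|C)-I(K^n;S^n|C)\\
&=H(K^n|S^nC)-H(K^n|Y^nC)\ge-nH(K|UY),
\end{align*}
which is \eqref{eq:o3}.

\subsection{Common randomness}
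Lemma~\ref{lem:cont}, applied to $Z^n$ and to $Y^n$, gives $H(Z^n|Y^n)=nH(Z|Y)+o(n)$. We also have $H(\hS|UY)=H(\hS|USXY)$. Hence
\begin{align}
nR_0&\ge I(C;Z^n|Y^n)\nonumber\\
&\ge H(Z^n|Y^n)-H(\hS^n|Y^nC)-H(S^nX^n|Y^nC)\nonumber\\
&\ge nI(U;\hS|SXY)+nH(SX|Y)-H(S^nX^n|Y^nC)-o(n).\label{eq:cr}
\end{align}
We bound the last entropy in two ways. First,
\begin{align*}
H(S^nX^n|Y^nC)&=H(S^n|Y^nC)+\sum_{t=1}^nH(X_t|X^{t-1}S^nY^nC)\\
&\le nH(S|UY)+nH(X|UWSY)=nH(SX|UY)-nI(W;X|USY).
\end{align*}
Second, since $K^n$ is a function of $(S^n,X^n)$,
\begin{align*}
H(S^nX^n|Y^nC)&=H(K^n|Y^nC)+\sum_{t=1}^nH(S_tX_t|S_{t+1}^nX_{t+1}^nK^nY^nC)\\
&\le nH(K|UY)+nH(SX|DY).
\end{align*}
Inserting these bounds in \eqref{eq:cr} gives \eqref{eq:o2} and \eqref{eq:o4}, up to terms $o(1)$.

\subsection{Passage to the limit and comparison with $\mathcal R_2$}
Only the partition of $\mathcal S\times\mathcal X$ induced by $\kappa$ matters, so there are finitely many functions $K$ to consider. As shown in the Appendix, all auxiliary alphabets can be bounded independently of $n$ without changing $P_Z$ or the slack in any of \eqref{eq:o1}--\eqref{eq:o4}. Along a subsequence all the distributions converge, and the limit shows that $(\bar P,R_0)\in\Rout$. The same compactness argument shows that $\Rout$ is closed. Thus $\Rbar\subseteq\Rout$.

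Finally, for any point of $\Rout$ the variable $U$ is admissible, \eqref{eq:o2} implies $R_0\ge I(U;Z|Y)$, and \eqref{eq:o1} implies
\begin{equation*}
I(U;S)\le I(S;UY)\le I(SUW;Y)\le I(X;Y).
\end{equation*}
Hence $\Rout\subseteq\mathcal R_2$. \hfill$\square$

\section{Proof of Theorem \ref{teo:strict}: strict improvement}\label{sec:strict}

\subsection{Source, channel and target}
Let $\F$ be the field with $q$ elements, and put $L=\log q$. A vector $a=(a(0),a(1),a(2))\in\F^3$ has \emph{coordinate views} and \emph{mixed views}:
\begin{equation*}
\gamma(a,i)=\big(i,\,a(i)\big),\quad i\in\{1,2\},\qquad\quad
\mu(a,r)=\big(r,\ a(0)+r\,(a(1)+a(2))\big),\quad r\in\F.
\end{equation*}
Let $A\in\F^3$, $M\in\{1,2\}$ and $N\in\F$ be independent and uniform. We define two types of \emph{bare letters}:
\begin{equation*}
\begin{array}{c|cccc}
&S&X&Y&\hS\\\hline
\text{type }1&(A(1),A(2))&A&\mu(A,N)&\gamma(A,M)\\
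\text{type }2&A(0)&A&\gamma(A,M)&\mu(A,N)
\end{array}
\end{equation*}
In each type the channel delivers one kind of view, and the decoder must output the other kind. In both types $I(X;Y)=L$.

The idea is that the two sources occupy complementary coordinates. Given one letter of each type, the encoder can send the same vector twice, and the decoder can exchange the two outputs. Random masks will make the two letters independent.

To obtain a single source and channel, draw a type $J$ with $\mathbb P\{J=1\}=p$, take a bare letter of type $J$, and append $J$ to $S$, $X$ and $Y$. Also append to $X$ and $Y$ an independent symbol $B\in\F$ with entropy $\theta\in[0,L]$. We take the law of $B$ to be a mixture of a fixed point mass and the uniform law, so that it depends continuously on $\theta$. Let $\bar P_\theta$ be the resulting target.

The channel maps the input $(1,a,b)$ to $(1,\mu(a,N),b)$ and the input $(2,a,b)$ to $(2,\gamma(a,M),b)$. Neither the source nor the channel depends on $\theta$. The symbol $B$ acts as a noiseless side link used at rate $\theta$.

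For a block of $k=k_1+k_2$ independent bare letters, $k_1$ of type 1 and $k_2$ of type 2, define
\begin{equation*}
v(k_1,k_2)=\sup_{U\text{ admissible}}\big[I(U;Y^k)-I(U;S^k)\big].
\end{equation*}
Juxtaposing blocks shows that $v$ is superadditive, and the choice $U=A^k$ gives $v(k_1,k_2)\ge-k_1L$. Put
\begin{equation*}
\phi_k=\frac1k\,\E\big[v(\nu,k-\nu)\big],\qquad \nu\sim\mathrm{Binomial}(k,p).
\end{equation*}

\begin{lem}\label{lem:reduce}
If $\theta+\phi_k<0$, then $(\bar P_\theta,R_0)\notin\Hk_k$ for every $R_0$. If $\theta+\phi_k>0$, then $(\bar P_\theta,R_0)\in\Hk_k^\circ$ for every $R_0>\log|\mathcal Z|$.
\end{lem}

\begin{IEEEproof}
It suffices to show that the supremum of $I(U;Y^k)-I(U;S^k)$, over all $U$ admissible for $\bar P_\theta^{\otimes k}$, equals $k(\theta+\phi_k)$.

The vector $J^k$ is a function of each of $S^k$, $X^k$ and $Y^k$. So this difference equals $I(U;Y^k|J^k)-I(U;S^k|J^k)$, and $U$ remains admissible given $J^k=j^k$. Condition on such a value, with type counts $k_1$ and $k_2$. Let $\widetilde Y^k$ be the bare outputs, which are independent of $B^k$. Then
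\begin{equation*}
I(U;\widetilde Y^kB^k)-I(U;S^k)=I(UB^k;\widetilde Y^k)-I(UB^k;S^k)+I(B^k;US^k)\le v(k_1,k_2)+k\theta,
\end{equation*}
because $(U,B^k)$ is admissible for the bare block. Averaging over $j^k$ gives the upper bound. To approach it, let $U$ consist of $J^k$, $B^k$ and a nearly optimal variable for the bare block, chosen independently of $B^k$.
\end{IEEEproof}

\subsection{Limits of hybrid coding}
\begin{lem}\label{lem:upper}
For all $k_1$, $k_2$ and $k$,
\begin{equation*}
v(k_1,k_2)\le(k_2-k_1)L+k_1\log3,\qquad\quad v(0,k)\le kL/2.
\end{equation*}
\end{lem}

\begin{IEEEproof}
Let $U$ be admissible for a bare block. Apply Lemma~\ref{lem:frl} to write $A^k$ as a function of $(U,S^k,\Omega)$, with $\Omega$ independent of $(U,S^k)$. Take $\Omega$ conditionally independent of $(Y^k,\hS^k)$ given $(U,S^k,A^k)$. Then $(U,\Omega)$ is admissible, $I(U\Omega;S^k)=I(U;S^k)$, and $I(U\Omega;Y^k)\ge I(U;Y^k)$. We may therefore assume that $A^k=F(U,S^k)$ for some function $F$.

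Now $I(US^k;Y^k)=I(A^k;Y^k)=kL$ and $H(S^k)=(2k_1+k_2)L$. By \eqref{eq:id},
\begin{equation}\label{eq:value}
I(U;Y^k)-I(U;S^k)=H(S^k|UY^k)-k_1L.
\end{equation}
Let $\Xi$ be the channel noise, consisting of $N_t$ at the positions of type 1 and $M_t$ at those of type 2. It is uniform, it is part of $Y^k$, and by admissibility it is independent of $(U,A^k)$.

\emph{First bound.} We count collisions, as for universal hashing \cite{cw}. Let $\mathcal L(u,y)$ be the list of source sequences $s$ with $P_{US^kY^k}(u,s,y)>0$. Call $s$ and $s'$ \emph{compatible} if, at every position of type 1, they agree in at least one of the two coordinates. Any two sequences in the same list are compatible. Indeed, an action of positive probability given $(u,y)$ occurs with positive probability together with each of them, and it displays one coordinate at every position of type 1.

Condition on $(U,S^k)=(u,s)$, and let $s'$ be compatible with $s$, with $P_{US^k}(u,s')>0$. For $s'$ to be in $\mathcal L(u,Y^k)$, the inputs $a^k=F(u,s)$ and $a'^k=F(u,s')$ must give the same output under the noise $\Xi$. Consider a position $t$ of type 1 with $s'_t\ne s_t$. Exactly one of the two source coordinates differs, so $a_t(1)+a_t(2)\ne a'_t(1)+a'_t(2)$. Hence exactly one $r\in\F$ satisfies $\mu(a_t,r)=\mu(a'_t,r)$. These coincidences are independent across positions, and each has probability $1/q$.

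There are $2(q-1)$ such values of $s'_t$ at a position of type 1, and $q$ values of $s_t'$ at a position of type 2. Summing over $s'$ gives
\begin{equation*}
\E\big[\,|\mathcal L(U,Y^k)|\ \big|\ U=u,S^k=s\big]\le\Big(1+\frac{2(q-1)}q\Big)^{k_1}q^{k_2}\le3^{k_1}q^{k_2}.
\end{equation*}
By Jensen's inequality, $H(S^k|UY^k)\le\E\log|\mathcal L(U,Y^k)|\le k_1\log3+k_2L$. With \eqref{eq:value}, this is the first bound.

\emph{Second bound.} Now all letters have type 2. Let $O=(A_t(M_t))_{t\le k}$ be the observed coordinates and $O'=(A_t(3-M_t))_{t\le k}$ the hidden ones, so that $Y^k=(\Xi,O)$. The triple $(\hS^k,O,O')$ determines $S^k$. Since $\hS^k$ is independent of $A^k$ given $(U,Y^k)$,
\begin{equation*}
H(S^k|UY^kO')=H(S^k|UY^kO'\hS^k)=0.
\end{equation*}
It follows that
\begin{equation*}
H(S^k|UY^k)\le H(O'|UY^k)\le H(O'|U\Xi)\overset{(a)}{=}H(O|U\Xi)\overset{(b)}{=}I(S^k;Y^k|U)\le kL-H(S^k|UY^k).
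\end{equation*}
Step $(a)$ holds because replacing every $M_t$ by $3-M_t$ exchanges $O$ and $O'$ and preserves the law of $(U,A^k,\Xi)$. Step $(b)$ holds because $\Xi$ is independent of $(U,S^k)$ and $O$ is a function of $(U,S^k,\Xi)$. Thus $H(S^k|UY^k)\le kL/2$, and \eqref{eq:value} gives the second bound.
\end{IEEEproof}

\subsection{Exchanging the outputs}
\begin{lem}\label{lem:pair}
For two independent bare letters, one of each type, there is an admissible variable $U^*$ that is independent of $S^2$ and takes at most $2q^4$ values. In particular, $v(1,1)\ge0$.
\end{lem}

\begin{IEEEproof}
Build the letter of type 1 from $(A,M,N)$, and the letter of type 2 from an independent copy $(A',M',N')$. The channel noise is $(N,M')$. Let $\sigma$ be the permutation of $\{1,2\}$ with $\sigma(M)=M'$, and put
\begin{gather*}
d=N'-N,\qquad c_i=A'(\sigma(i))-A(i)\quad(i=1,2),\\
c_0=A'(0)-A(0)+d\,\big(A'(1)+A'(2)\big).
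\end{gather*}
Let $U^*=(\sigma,d,c_0,c_1,c_2)$.

For fixed $(N,M')$, the map $(M,N')\mapsto(\sigma,d)$ is a bijection. Hence $A,A',N,M',\sigma,d$ are independent and uniform. Since $U^*$ is a function of $(A,A',\sigma,d)$, the noise is independent of $(U^*,A,A')$. This gives the first Markov chain required for admissibility.

The second chain holds because both actions are functions of $U^*$ and the outputs $\mu(A,N)$ and $\gamma(A',M')$:
\begin{gather*}
M=\sigma^{-1}(M'),\qquad A(M)=A'(M')-c_M,\qquad N'=N+d,\\
A'(0)+N'\big(A'(1)+A'(2)\big)=\big[A(0)+N\big(A(1)+A(2)\big)\big]+c_0+N(c_1+c_2).
\end{gather*}

Finally, $S^2=(A(1),A(2),A'(0))$. For fixed $(S^2,\sigma,d)$, the map $(A(0),A'(1),A'(2))\mapsto(c_0,c_1,c_2)$ is a bijection. So $U^*$ is uniform given $S^2$.
\end{IEEEproof}

\subsection{Proof of part (a)}
Take $p=1/2$ and $\theta>0$. In the definition of $\Rin$, let $\Lambda$ be constant. Let $Z_1$ and $Z_2$ be independent, with laws $\bar P_\theta(\cdot|J=1)$ and $\bar P_\theta(\cdot|J=2)$, and let $U=(U^*,B_1,B_2)$. Then \eqref{eq:i1} and \eqref{eq:i2} hold. Since $J$ is part of both $S$ and $Y$,
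\begin{equation*}
2H(S)=2+H(S^2),\qquad 2H(Y)=2+H(Y^2),\qquad 2H(Z|Y)=H(Z^2|Y^2).
\end{equation*}
So \eqref{eq:i3} and \eqref{eq:i4} become $I(U;S^2)<I(U;Y^2)$ and $2R_0>I(U;Z^2|Y^2)$. By Lemma~\ref{lem:pair}, $I(U;S^2)=0$ and $I(U;Z^2|Y^2)\le H(U^*)\le1+4L$, while $I(U;Y^2)\ge2\theta$. Therefore
\begin{equation}\label{eq:in}
(\bar P_\theta,R_0)\in\Rin\qquad\text{for all }\theta>0\text{ and }R_0>2L+\tfrac12.
\end{equation}

To bound $\phi_j$, use the second bound of Lemma~\ref{lem:upper} when all $j$ letters have type 2, and the first bound otherwise. The first bound has mean $\frac j2\log3$. The second improves on it by $jL/2$, on an event of probability $2^{-j}$. Hence, for $j\le k$,
\begin{equation*}
\phi_j\le\tfrac12\big(\log3-2^{-j}L\big)\le\tfrac12\big(\log3-2^{-k}L\big).
\end{equation*}
Choose a prime power $q>3^{2^k}$ and $0<\theta<\frac12(2^{-k}L-\log3)$. By Lemma~\ref{lem:reduce}, $(\bar P_\theta,R_0')\notin\Hk_j$ for all $j\le k$ and all $R_0'$. Together with \eqref{eq:in}, this proves (a). \hfill$\square$

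\begin{oss}
For $k=1$ one can take $q=11$. The loss of hybrid coding is also unbounded. It needs a side link of rate at least $\frac14\log(q/9)$, whereas the pairing scheme works with any positive rate.
\end{oss}

\subsection{Proof of part (b)}
Take $q=11$ and $p=2/3$, and fix $R_0>\log|\mathcal Z|$. The bound $v(k_1,k_2)\ge-k_1L$ and Lemma~\ref{lem:upper} give
\begin{equation}\label{eq:range}
-\tfrac23L\le\phi_k\le-\tfrac13\log\tfrac{11}9<0.
\end{equation}
By Lemma~\ref{lem:upper}, Lemma~\ref{lem:pair} and superadditivity,
\begin{equation*}
v(k,0)+v(0,k)\le k\big(\log3-\tfrac12L\big)<0\le v(k,k).
\end{equation*}
Let $\nu$ and $\nu'$ be independent $\mathrm{Binomial}(k,p)$ variables. We always have
\begin{equation*}
v(\nu+\nu',2k-\nu-\nu')\ge v(\nu,k-\nu)+v(\nu',k-\nu'),
\end{equation*}
and the inequality is strict when $(\nu,\nu')=(k,0)$. Taking expectations gives $\phi_{2k}>\phi_k$ for every $k$.

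Choose $\theta\in(-\phi_{2k},-\phi_k)$, which lies in $(0,L)$ by \eqref{eq:range}. Lemmas~\ref{lem:reduce} and~\ref{lem:block} show that $(\bar P_\theta,R_0)\in\mathcal R\setminus\Hk_k$.

Now let $\theta^*=-\sup_k\phi_k$, which also lies in $(0,L)$. The supremum is not attained, so $(\bar P_{\theta^*},R_0)$ belongs to no $\Hk_k$. For every $\theta\in(\theta^*,L]$, some $k$ satisfies $\theta+\phi_k>0$, and so $(\bar P_\theta,R_0)\in\mathcal R$. Letting $\theta$ decrease to $\theta^*$ gives $(\bar P_{\theta^*},R_0)\in\Rbar$. \hfill$\square$

\subsection{Proof of part (c)}
Let $X=S$, and let $\hS$ be the output of an independent copy of the channel with input $S$. The variable $U=\hS$ is admissible and $I(U;S)=I(X;Y)$, so $(\bar P,1)\in\mathcal R_2$. On the other hand, the right side of \eqref{eq:o1} vanishes when $X=S$. Membership in $\Rout$ would thus give $I(\hS;S|Y)\le I(U;S|Y)=0$, which is false for this target. \hfill$\square$

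\section{Proof of Theorem \ref{teo:exact}: matching bounds}\label{sec:exact}
Since $\Hk_1$ is the closure of $\mathcal R_1$, it is contained in $\Rbar$. Conversely, let $(\bar P,R_0)\in\Rbar\subseteq\Rout$, with auxiliary variables $U$ and $W$. In each case we construct an admissible $U'$ that satisfies the two inequalities defining $\Hk_1$.

\emph{Cases (a) and (b).} We first find a function $K$ of $(S,X)$ such that $H(K|UY)=0$ and $\hS$ is a function of $(K,Y)$. In case (a), take $K=\hS$, and note that $H(\hS|UY)=H(\hS|USXY)=0$.

In case (b), write $\hS=f(S,X,Y)$ and take $K=(f(S,X,y))_{y\in\mathcal Y}$, as in coding for computing \cite{orlitsky}. If $(u,s,x)$ has positive probability, then so does $(u,s,x,y)$ for every $y$. Thus $P_{\hS|UY}(\cdot|u,y)$ is the point mass at $f(s,x,y)$ for every $y$, and $U$ determines $K$.

In both cases, let $D$ be the variable associated with $K$, taken conditionally independent of $\hS$ given $(S,X,Y)$. Then $U'=(D,K)$ is admissible and $I(U';Z|Y)=I(DK;SX|Y)$. The two inequalities follow from \eqref{eq:o3} and \eqref{eq:o4}.

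\emph{Case (c).} Here $H(S|UY)=H(S|UY\hS)=0$. Take $U'=(U,W)$. Then $I(U';S|Y)=I(U;S|Y)\le I(U';Y|S)$ by \eqref{eq:o1}, so $I(U';S)\le I(U';Y)$ by \eqref{eq:id}. Moreover, $I(U';Z|Y)=I(U;Z|Y)+I(W;X|USY)\le R_0$.

\emph{Case (d).} The variable $U'=(U,Y)$ is admissible because $X$ determines $Y$. By \eqref{eq:o1}, $I(U';S|Y)=I(U;S|Y)\le H(Y|S)=I(U';Y|S)$. Also, $I(U';Z|Y)=I(U;Z|Y)\le R_0$.

\emph{Case (e).} Put $U_a=(U,Y)$ and $U_b=(U,W,S)$. Draw $(U_a,S,\hS)$ and $(U_b,X,Y)$ independently of each other, each with its original law. The resulting letter has law $\bar P$, and $U'=(U_a,U_b)$ is admissible for it. In the following identities, the right sides refer to the original joint law:
\begin{gather*}
I(U';S)=I(U;S|Y),\qquad I(U';Y)=I(UW;Y|S),\\
I(U';Z|Y)=H(Z|Y)-H(S|UY)-H(\hS|UY)-H(X|UWSY).
\end{gather*}
The last expression equals the right side of \eqref{eq:o2}. So \eqref{eq:o1} and \eqref{eq:o2} are the required inequalities. \hfill$\square$

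\appendix
\subsection{Cardinality bounds}
If $U$ is admissible for $Z^k$, the conditional laws $P_{Z^k|U=u}$ lie in the set of distributions $Q_{S^kX^k}P_{Y^k|X^k}Q_{\hS^k|Y^k}$. This set is compact and connected. By Lemma~\ref{lem:supp}, $|\mathcal Z|^k+1$ values of $U$ suffice to preserve $P_{Z^k}$ and any two linear combinations of entropies conditioned on $U$. This covers $\mathcal R_1$, $\mathcal R_2$ and $\Hk_k$, and shows that $\Hk_k$ is closed.

For $\Rin$, we must preserve $\frac12(P_{Z_1}+P_{Z_2})$, the difference $H(S^2|\Lambda U)-H(Y^2|\Lambda U)$, and $H(Z^2|Y^2\Lambda U)$. All are averages over $\Lambda$. By Carath\'eodory's theorem, we can move the law of $\Lambda$ onto at most $|\mathcal Z|+2$ of its values. For each of these values, the previous paragraph gives $|\mathcal U|\le|\mathcal Z|^2+1$.

For $\Rout$, let $m$ be the number of partitions of $\mathcal S\times\mathcal X$. Given $P_Z$, the constraints depend on $(U,W)$ only through
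\begin{equation*}
H(S|UY),\qquad H(\hS|UY),\qquad H(Y|UWS),\qquad H(X|UWSY)
\end{equation*}
and the $m$ entropies $H(K|UY)$. We apply Carath\'eodory's theorem three times.
\begin{itemize}
\item Reweighting $U$ preserves $P_Z$ and these $m+4$ quantities, with $|\mathcal U|\le|\mathcal Z|+m+4$.
\item For each $u$, reweighting $W$ preserves $P_{SX|U=u}$ and the two entropies that involve $W$, with $|\mathcal W|\le|\mathcal S||\mathcal X|+2$.
\item Each $D$ enters only through its joint law with $(S,X,Y)$. Reweighting it preserves $P_{SX}$, $H(S|DK)-H(Y|DK)$ and $H(SX|DKY)$, with $|\mathcal D|\le|\mathcal S||\mathcal X|+2$.
\end{itemize}
The kernels $\bar P_{Y|X}$ and $P_{\hS|UY}$ are unchanged throughout, so the factorizations are preserved.

\subsection{The closure of $\mathcal R_1$ is $\Hk_1$}
The region $\Hk_1$ is closed and contains $\mathcal R_1$. Conversely, let $U$ show that $(\bar P,R_0)\in\Hk_1$. Let $E$ be a Bernoulli$(\delta)$ variable independent of $S$. When $E=0$, keep the law of $(U,Z)$. When $E=1$, let $U=X$ be a capacity-achieving input independent of $S$, and let $\hS$ be constant. Then $(E,U)$ is admissible, and
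\begin{equation*}
I(EU;Y)-I(EU;S)\ge I(U;Y|E)-I(U;S|E)>0
\end{equation*}
because the capacity is positive. As $\delta\to0$, the new target tends to $\bar P$ and $I(EU;Z|Y)$ tends to the original value of $I(U;Z|Y)$. Hence $(\bar P,R_0)$ is a limit of points of $\mathcal R_1$.

\subsection{Proof of Lemma \ref{lem:block}}
Let $(\bar P,R_0)\in\Hk_k^\circ$, and choose $R_0'<R_0$ with $(\bar P,R_0')\in\Hk_k^\circ$. Apply Proposition~\ref{prop:old} to the source $\bar P_S^{\otimes k}$, the channel $\bar P_{Y|X}^{\otimes k}$ and the target $\bar P^{\otimes k}$. This gives codes of lengths $mk$, with rate $R_0'$, whose distance to the i.i.d.\ target vanishes as $m\to\infty$.

It remains to reach all lengths. Juxtapose $r$ independent copies of $(U,Z^k)$ and one more letter with auxiliary variable $(S,X)$. For a large fixed $r$ both strict inequalities survive, so $(\bar P,R_0')\in\Hk_{k'}^\circ$ with $k'=rk+1$. We therefore also have such codes of lengths $m'k'$. Since $k$ and $k'$ are coprime, every large $n$ can be written as $mk+m'k'$, with $m$ and $m'$ both tending to infinity with $n$.

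Run the two codes side by side with independent randomness. The resulting distance is at most the sum of the two distances. Their joint common randomness takes at most $2^{nR_0'+O(1)}$ values, so reducing $C$ modulo this number simulates it with exponentially small error. \hfill$\square$

\end{document}
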